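\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\chr}{char}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Cf}{{\mathcal C}^{\mathrm{fil}}}
\newcommand{\unit}{{\bf 1}}
\newcommand{\Sl}{\mathbb{S}_{\lambda}}

\begin{document}

\title[A short proof of Gelaki's semisimplicity theorem]
{A short proof of Gelaki's semisimplicity theorem for Schur functors}
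\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be an object of a symmetric rigid tensor category over a field
in which $n!\ne 0$, and let $\lambda$ be a partition of $n$. Gelaki
determined exactly for which values of $\dim V$ the semisimplicity of
$\Sl V$ forces that of $V$, and thereby proved a conjecture of Serre. We
give a short proof of his theorem in full (Theorem \ref{main}). A
sub-object $A\subseteq V$ defines a filtration on $\Sl V$. We split this
filtration and take a partial trace of the resulting degree operator. This
gives an endomorphism of $V$ acting by scalars on $A$ and on $V/A$. One
identity in the group algebra of $S_n$ computes the difference of the two
scalars, and when it is nonzero $A$ is a direct summand.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $W$ be finite dimensional representations of a group over a
field $k$. Semisimplicity passes from $V$ and $W$ to $V\ot W$ when
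$\chr k=0$ (Chevalley \cite{c}), and when $\chr k>\dim V+\dim W-2$ (Serre
\cite{s94}). The opposite passage is the subject of \cite{s97}. Serre shows
there that $V$ inherits semisimplicity from $\wedge^nV$ unless
$\dim V\in\{2,\dots,n\}$ in $k$, and from $\Sym^nV$ unless
$\dim V\in\{-n,\dots,-2\}$ in $k$. He conjectures that both statements
persist in all symmetric rigid tensor categories, as long as $n!\ne0$ in
$k$.

Gelaki \cite[Theorem 4.3]{g} proved this conjecture, and found the exact
set $F(\lambda)$ of exceptional dimensions for every Schur functor $\Sl$.
His proof, the only earlier one known to us, starts with an extension
$0\to A\to V\to B\to 0$ and decomposes the layers of the induced filtration
of $\Sl V$ into summands $\mathbb S_\mu A\ot\mathbb S_\nu B$. The class of
the extension is then followed through several $\mathrm{Ext}^1$ groups.
This yields a splitting criterion involving $\dim A$, $\dim B$ and four
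auxiliary partitions, which are finally chosen case by case by means of the
Littlewood--Richardson rule.

Our purpose is to replace this argument by a formula for a projection of
$V$ onto $A$. The formula has a single denominator, which depends on
$\dim V$ but not on $A$. As a result we need no $\mathrm{Ext}$ groups, no
decomposition of the layers, no Littlewood--Richardson rule, and no
discussion of the values of $\dim A$ and $\dim B$.

In Section 2 we attach a polynomial $u_e(t)$ to every $e\in k[S_n]$, and
show that if the image of $e$ on $V^{\ot n}$ is semisimple and
$u_e(\dim V)\neq0$, then $V$ is semisimple (see Theorem \ref{crit}). This
holds in any characteristic.

In Section 3 we state Gelaki's theorem (Theorem \ref{main}), and compute
$u_e$ when $e$ is Young's idempotent of a standard tableau of shape
$\lambda$. Up to a nonzero constant it equals
$$\frac{t^2+\gamma t-n}{t(t^2-1)}\prod_{(i,j)\in\lambda}(t+j-i),$$
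where $\gamma$ is the content of the corner box occupied by $n$ (see
Proposition \ref{formula}).

In Section 4 we recall the examples showing that $F(\lambda)$ cannot be
made smaller, and read the rest of the theorem off this formula. A
rectangle has one corner, and the roots of its polynomial are exactly
$F(\lambda)$. Any other diagram has at least two corners, and the
corresponding quadratic factors have no common root.

Some of the ingredients have been used before. The filtration of
$V^{\ot n}$, partial traces of permutations, and the content polynomial all
appear in \cite{g}, which builds on \cite{s97}, and the examples in
Subsection \ref{sharp} are essentially those of \cite[5.1]{g}. Formula
(\ref{cycles}) below is a standard one (compare \cite[\S7]{d1} and
\cite[\S7.2]{ak}). The facts we use about $k[S_n]$ are due to Young, Jucys
and Murphy. Descending complete reducibility along an equivariant
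projection from a large endomorphism algebra is familiar from Richardson's
reductive pairs (see \cite[Corollary 3.36]{bmr}), and our partial trace
plays a similar part. What we add is the use of the degree operator in
Theorem \ref{crit}, and the comparison of two corners through Proposition
\ref{formula}. No result of \cite{g} or \cite{s97} is assumed.

Our conventions are those of \cite{g}. Thus $\C$ denotes a $k$-linear
abelian rigid symmetric monoidal category with $\End(\unit)=k$, whose
objects have finite length and whose morphism spaces have finite dimension.
Its symmetry is denoted by $c$. Rigidity makes $\ot$ exact in each
variable. An object is semisimple if and only if each of its sub-objects is
a direct summand.

\section{From $e(V^{\ot n})$ to $V$ in arbitrary characteristic}

In this section $k$ is any field and $n\ge1$. For $\sigma\in S_n$, let
$N(\sigma)$ be the number of cycles of $\sigma$, fixed points included, and
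let $L(\sigma)$ be the length of the cycle containing $n$. For
$e=\sum_\sigma a_\sigma\sigma\in k[S_n]$ put
\begin{equation}\label{defu}
u_e(t):=\sum_{\sigma\in S_n}a_\sigma L(\sigma)\,t^{N(\sigma)-1}\in k[t].
\end{equation}

\subsection{Partial traces.}
Let $W$ be an object of a symmetric monoidal category, with a dual $W^*$
and duality morphisms $\ev:W^*\ot W\to\unit$, $\coev:\unit\to W\ot W^*$.
The partial trace of $f\in\End(W\ot X)$ is
$$\tr_W(f):=(\ev\ot\id_X)\circ(\id_{W^*}\ot f)\circ
((c_{W,W^*}\circ\coev)\ot\id_X)\in\End(X).$$
It does not depend on the choice of the dual. For $X=\unit$ it is the usual
trace, and $\dim W=\tr_W(\id_W)$. We use the standard rules (see
\cite{jsv})
\begin{equation}\label{rules}
\begin{gathered}
\tr_W\big((\id_W\ot g)\,f\,(\id_W\ot g')\big)=g\,\tr_W(f)\,g',\\
\tr_W(f\ot g)=\tr_W(f)\ot g,\qquad \tr_W(c_{W,W})=\id_W.
\end{gathered}
\end{equation}
The first two are immediate, and the third is a form of the duality axiom.
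Applying $\tr_W$ successively $n-1$ times, we get a map
$$\Tr:\End(W^{\ot n})\to\End(W),$$
which removes all tensor factors but the last one. For $x\in\End(W)$, let
$x_i\in\End(W^{\ot n})$ act as $x$ on the $i$th factor and as the identity
on the others.

\begin{lemma}\label{trace}
Let $W\in\C$ have dimension $d$, let $x\in\End(W)$ and let $e\in k[S_n]$.
Then there is $v\in k$ such that
$$\Tr\big(e\circ(x_1+\dots+x_n)\big)=u_e(d)\,x+v\,\id_W.$$
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_n\in\End(W)$ commute, and let $\sigma\in S_n$. For a cycle
$Z$ of $\sigma$ write $f_Z:=\prod_{i\in Z}f_i$, and let $Z_0$ be the cycle
containing $n$. We claim that
\begin{equation}\label{cycles}
\Tr\big(\sigma\circ(f_1\ot\cdots\ot f_n)\big)
=f_{Z_0}\prod_{Z\ne Z_0}\tr_W(f_Z).
\end{equation}
This is trivial for $n=1$. For $n>1$, let $\sigma'$ be the permutation of
$\{2,\dots,n\}$ obtained by deleting $1$ from its cycle, and apply $\tr_W$
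once to $\sigma\circ(f_1\ot\cdots\ot f_n)$. If $\sigma(1)=1$, the result is
$\tr_W(f_1)\,\sigma'\circ(f_2\ot\cdots\ot f_n)$. Otherwise
$\sigma=\sigma'\,(1\,j)$ with $j=\sigma^{-1}(1)$. Moving $f_1$ past
$(1\,j)$ places it on the $j$th factor. Moreover $\tr_W((1\,j))=\id$ by
(\ref{rules}), since $(1\,j)$ is conjugate to $(1\,2)$ by a permutation
fixing $1$. So the result is now
$\sigma'\circ(f_2\ot\cdots\ot f_1f_j\ot\cdots\ot f_n)$. In both cases
(\ref{cycles}) follows by induction.

By (\ref{cycles}), $\Tr(\sigma\circ x_i)=d^{N(\sigma)-1}x$ for each of the
$L(\sigma)$ indices $i\in Z_0$, and $\Tr(\sigma\circ x_i)\in k\,\id_W$ for
the other indices. It remains to sum over $i$ and $\sigma$.
\end{proof}

\subsection{Filtrations.}
Let $\Cf$ be the category of objects $X\in\C$ equipped with a finite
decreasing filtration $(X^{\ge m})_{m\in\mathbb Z}$, and of morphisms
preserving the filtrations. It is symmetric monoidal, with $\unit$ in
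degree $0$ and
$$(X\ot Y)^{\ge m}:=\sum_{i+j=m}X^{\ge i}\ot Y^{\ge j}.$$
Recall that $X\mapsto\gr X:=\bigoplus_mX^{\ge m}/X^{\ge m+1}$ is a
$k$-linear symmetric monoidal functor $\Cf\to\C$. Indeed, the inclusions
$X^{\ge i}\ot Y^{\ge j}\subseteq(X\ot Y)^{\ge i+j}$ induce a natural
epimorphism $\gr X\ot\gr Y\to\gr(X\ot Y)$, compatible with associativity
and symmetry. It is an isomorphism because, $\ot$ being exact, both sides
have the same length as $X\ot Y$.

Given an exact sequence $0\to A\to V\to B\to0$ in $\C$, we filter $V$ by
\begin{equation}\label{filt}
V^{\ge0}=V,\qquad V^{\ge1}=A,\qquad V^{\ge2}=0.
\end{equation}
Then $\gr V=B\oplus A$, and $\gr(V^{\ot n})=(\gr V)^{\ot n}$ compatibly
with the action of $S_n$.

\begin{lemma}\label{gr}
We have $\dim\gr V=\dim V$. If $H\in\End(V^{\ot n})$ preserves the
filtration, then $\Tr(H)$ preserves $A$, and $\gr\Tr(H)=\Tr(\gr H)$.
\end{lemma}

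\begin{proof}
Filter $V^*$ by $(V^*)^{\ge-1}=V^*$, $(V^*)^{\ge0}=B^*$, $(V^*)^{\ge1}=0$.
Then
$$(V^*\ot V)^{\ge1}=B^*\ot A,\qquad
(V\ot V^*)/(V\ot V^*)^{\ge0}=B\ot A^*.$$
The morphisms $B^*\ot A\to\unit$ and $\unit\to B\ot A^*$ induced by $\ev$
and $\coev$ both correspond under duality to the composite $A\to V\to B$,
so they vanish. This says that $\ev$ and $\coev$ preserve the filtrations,
so $V^*$ is a dual of $V$ in $\Cf$. Hence $\dim V$ and $\Tr(H)$ can be
formed in $\Cf$, and the symmetric monoidal functor $\gr$ preserves them.
\end{proof}

\subsection{The splitting criterion.}

\begin{theorem}\label{crit}
Let $V\in\C$ have dimension $d$, and let $e\in k[S_n]$. If the image
$e(V^{\ot n})$ is semisimple and $u_e(d)\ne0$, then $V$ is semisimple.
\end{theorem}

\begin{proof}
Let $A\subseteq V$ be a sub-object, put $B:=V/A$, and filter $V$ by
(\ref{filt}). Write the action of $e$ as
$$V^{\ot n}\xrightarrow{\ \pi\ }M\xrightarrow{\ \iota\ }V^{\ot n},
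\qquad M:=e(V^{\ot n}),$$
and set $M^{\ge m}:=M\cap(V^{\ot n})^{\ge m}$. Since $e$ preserves the
filtration of $V^{\ot n}$, both $\pi$ and $\iota$ are morphisms in $\Cf$.

As $M$ is semisimple, we can choose decompositions
$M^{\ge m}=M_m\oplus M^{\ge m+1}$. Then $M=\bigoplus_mM_m$. Let
$D\in\End(M)$ be the degree operator, which is multiplication by $m$ on
$M_m$, and put
$$H:=\iota D\pi\in\End(V^{\ot n}),\qquad h:=\Tr(H)\in\End(V).$$
The morphism $H$ preserves the filtration, and on the part of degree $m$ of
$(\gr V)^{\ot n}$ we have $\gr H=m\gr(\iota\pi)=me$. In other words,
$$\gr H=e\circ(x_1+\dots+x_n),$$
where $x$ is the projection of $\gr V=B\oplus A$ onto $A$. By Lemmas
\ref{gr} and \ref{trace}, $h$ preserves $A$, and $\gr h=u_e(d)\,x+v\,\id$
for some $v\in k$. Therefore the endomorphism
$$\frac{h-v\,\id_V}{u_e(d)}$$
of $V$ is the identity on $A$ and induces zero on $B$. It is thus a
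projection onto $A$, and $A$ is a direct summand of $V$.
\end{proof}

\section{From $\Sl V$ to $V$}

From now on $\chr k=0$ or $\chr k>n$, and $\lambda$ is a partition of $n$
with $p$ rows and $q$ columns. We write $(i,j)$ for the box in row $i$ and
column $j$; its {\em content} is $j-i$. A {\em corner} of $\lambda$ is a
box whose removal leaves a Young diagram.

\subsection{Schur functors and Young's idempotents.}\label{young}
The algebra $k[S_n]$ is split semisimple. Let $V_\lambda$ be its simple
module labelled by $\lambda$. For $V\in\C$, the object $\Sl V$ is the image
on $V^{\ot n}$ of a primitive idempotent of $k[S_n]$ belonging to
$V_\lambda$, for instance a normalized Young symmetrizer. All such
idempotents are conjugate, so up to isomorphism we may use any of them.

We use the diagonal matrix units of Young's seminormal form. Let
$$J_m:=(1\,m)+(2\,m)+\dots+(m-1\;m),\qquad 1\le m\le n,$$
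be the Jucys--Murphy elements ($J_1=0$). Let $T$ be a standard tableau of
shape $\lambda$, and let $\gamma_m$ be the content of the box of $T$
occupied by $m$. The following is classical (\cite{j71}, \cite{mu}; see
\cite[Section 2]{mo} for a short account). There is a primitive idempotent
$e_T\in\mathbb Q[S_n]$ belonging to $V_\lambda$ such that
\begin{equation}\label{jm}
e_TJ_m=\gamma_me_T,\qquad 1\le m\le n.
\end{equation}
The coefficient of the identity in $e_T$ is $\kappa:=\dim V_\lambda/n!$,
the reciprocal of an integer. Finally, $e_T=1$ for $n=1$, and for $n>1$ one
has $e_T=e_{T'}\prod_a(J_n-a)/(\gamma_n-a)$, where $T'$ is $T$ without the
box of $n$, and $a$ runs over the contents of the other boxes that can be
added to $T'$.

The denominators here satisfy $0<|\gamma_n-a|\le n$, so $e_T$ has
coefficients in $\mathbb Z[1/n!]$. We may therefore view it in $k[S_n]$. It
is again a primitive idempotent belonging to $V_\lambda$, relation
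(\ref{jm}) still holds, and $\kappa\ne0$ in $k$. In particular,
$$e_T(V^{\ot n})\cong\Sl V\quad
\text{for every standard tableau $T$ of shape $\lambda$.}$$

\subsection{The main result.}
Following \cite{g}, we consider two sets.

\begin{itemize}
\item $F(\lambda)\subseteq\mathbb Z$ is obtained from $\{-q,\dots,p\}$ by
deleting $0$ if $(2,2)\notin\lambda$, deleting $1$ if $(3,2)\notin\lambda$,
deleting $-1$ if $(2,3)\notin\lambda$, and deleting $-q$ and $p$ if
$\lambda$ is not a rectangle.

\item $G(\lambda)\subseteq k$ consists of the dimensions of the
non-semisimple objects $V$ with $\Sl V$ semisimple, in all symmetric rigid
tensor categories over $k$.
\end{itemize}

\begin{theorem}[Gelaki]\label{main}
Let $\lambda$ be a partition of $n\ge1$, and assume that $\chr k=0$ or
$\chr k>n$. Then $G(\lambda)$ is the image of $F(\lambda)$ in $k$.
\end{theorem}

The proof, given in Section 4, uses a description of $F(\lambda)$ by boxes.
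Put
$$\lambda^\circ:=\lambda\setminus\{(1,1),(1,2),(2,1)\},\qquad
F^\circ(\lambda):=\{i-j\mid(i,j)\in\lambda^\circ\}.$$
An integer $m$ with $|m|\ge2$ lies in $F^\circ(\lambda)$ exactly when
$-q<m<p$. The integers $0$, $1$, $-1$ lie in it exactly when $\lambda$
contains $(2,2)$, $(3,2)$, $(2,3)$, respectively. Hence, as sets of
integers,
\begin{equation}\label{boxes}
F(\lambda)=\begin{cases}
F^\circ(\lambda)\cup\big(\{p,-q\}\setminus\{1,-1\}\big)
&\text{if $\lambda$ is a rectangle,}\\
F^\circ(\lambda)&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{The polynomial $u_T$.}
We abbreviate $u_{e_T}$ to $u_T$.

\begin{proposition}\label{formula}
Let $T$ be a standard tableau of shape $\lambda$, and let
$\gamma:=\gamma_n$ be the content of the corner occupied by $n$. Then in
$k[t]$,
\begin{equation}\label{key}
t(t^2-1)\,u_T(t)=\kappa\,(t^2+\gamma t-n)\prod_{(i,j)\in\lambda}(t+j-i).
\end{equation}
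\end{proposition}

\begin{proof}
Let $\tau:k[S_n]\to k[t]$ be the linear map with
$\tau(\sigma)=t^{N(\sigma)}$. Multiplying $\sigma$ by $(i\,n)$ cuts a cycle
in two for the $L(\sigma)-1$ indices $i<n$ in the cycle of $n$, and joins
two cycles for the other $n-L(\sigma)$ indices. Thus
$$t\,\tau(\sigma J_n)
=\big((L(\sigma)-1)t^2+n-L(\sigma)\big)\,t^{N(\sigma)},$$
that is,
$$t(t^2-1)\,L(\sigma)t^{N(\sigma)-1}
=t\,\tau(\sigma J_n)+(t^2-n)\,\tau(\sigma).$$
By linearity and the relation $e_TJ_n=\gamma e_T$, we obtain
$$t(t^2-1)\,u_T(t)=(t^2+\gamma t-n)\,\tau(e_T).$$

To evaluate $\tau(e_T)$ we use Jucys' identity \cite{j74}
$$\sum_{\sigma\in S_n}t^{N(\sigma)}\sigma=(t+J_1)\cdots(t+J_n).$$
It holds by induction on $n$: an element of $S_n$ is uniquely of the form
$\sigma'$ or $\sigma'(i\,n)$ with $\sigma'\in S_{n-1}$ and $i<n$, and it
has one more cycle than $\sigma'$ in the first case and equally many in the
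second. Multiply this identity on the left by $e_T$, and take the
coefficient of $1\in S_n$. Since $N(\sigma^{-1})=N(\sigma)$, the left side
gives $\tau(e_T)$. By (\ref{jm}), the right side gives
$\kappa\prod_m(t+\gamma_m)=\kappa\prod_{(i,j)\in\lambda}(t+j-i)$.
\end{proof}

\begin{example}
For $\lambda=(2,1)$, the two standard tableaux give
$u_T=\frac13(t^2-t-3)$ and $u_T=\frac13(t^2+t-3)$. These polynomials have
no common root, in agreement with $F(\lambda)=\emptyset$.
\end{example}

\section{The proof of Theorem \ref{main}}

In the two inclusions below, integers are read in $k$.

\subsection{$F(\lambda)\subseteq G(\lambda)$.}\label{sharp}
Since $F((1))$ is empty, we may assume that $n\ge2$, and so $\chr k\ne2$.

Let $V$ be the superspace $k^{r|s}$, where $r+s\ge2$. Choose a homogeneous
basis, and let $\xi$ be the operator which sends the first basis vector to
the second and kills all the others. Then $\xi$ is homogeneous and
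$\xi^2=0$, so $k\xi$ is an abelian Lie superalgebra. Its finite dimensional
supermodules form a symmetric rigid tensor category, in which $V$ has
dimension $r-s$. The object $V$ is not semisimple, because the proper
submodule $\ker\xi$ meets every nonzero submodule nontrivially. Therefore
$r-s\in G(\lambda)$ whenever the vector space $\Sl(k^{r|s})$ is zero or a
line.

The dimension of this vector space is the rank of $e_T$ on
$(k^{r|s})^{\ot n}$. As $e_T$ acts by an idempotent matrix defined over
$\mathbb Z[1/n!]$, the rank may be computed in characteristic $0$. There we
have two classical facts.

1) If $(r+1,s+1)\in\lambda$, then $\Sl(k^{r|s})=0$ (see \cite{br} or
\cite[Corollaire 1.9]{d2}). For $(i,j)\in\lambda^\circ$ we take
$(r,s)=(i-1,j-1)$. Then $r+s\ge2$, so $i-j\in G(\lambda)$.

2) If $\lambda=(q^p)$ is a rectangle, then
$\Sl(k^{p|0})\cong(\wedge^pk^p)^{\ot q}$ is a line (see
\cite[\S15.5]{fh}). Changing the parity twists the action of $S_n$ by the
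sign, so the vector space $\Sl(k^{0|q})\cong\mathbb S_{(p^q)}(k^q)$ is a
line too. Hence $p\in G(\lambda)$ if $p\ge2$, and $-q\in G(\lambda)$ if
$q\ge2$.

By (\ref{boxes}), this accounts for all of $F(\lambda)$.

\subsection{$G(\lambda)\subseteq F(\lambda)$.}
Let $V\in\C$ be such that $\Sl V$ is semisimple and $d:=\dim V$ is not in
the image of $F(\lambda)$. By Theorem \ref{crit}, $V$ is semisimple as soon
as $u_T(d)\ne0$ for one standard tableau $T$ of shape $\lambda$. Put
$$P(t):=\kappa\prod_{(i,j)\in\lambda^\circ}(t+j-i).$$
Since $F^\circ(\lambda)\subseteq F(\lambda)$, we have $P(d)\ne0$. The boxes
$(1,1)$, $(1,2)$, $(2,1)$, when present, contribute the factors $t$, $t+1$,
$t-1$ to the right side of (\ref{key}). We cancel these factors in $k[t]$
before setting $t=d$.

\subsubsection{\textbf{The rectangle case.}}
Here $\gamma=q-p$ and $n=pq$, so $t^2+\gamma t-n=(t-p)(t+q)$. Thus
(\ref{key}) gives
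\begin{equation}\label{rect}
u_T(t)=P(t)\,(t-p)(t+q),
\end{equation}
where the factor $t-p$ is to be omitted if $p=1$, and the factor $t+q$ if
$q=1$. (The omitted factor takes the place of the missing box $(2,1)$ or
$(1,2)$ in the cancellation.) By (\ref{boxes}), $u_T(d)\ne0$.

\subsubsection{\textbf{The non-rectangle case.}}
All three boxes are present, so (\ref{key}) gives
$$u_T(t)=P(t)\,(t^2+\gamma t-n).$$
The diagram has two distinct corners, and each of them is occupied by $n$
in some standard tableau. Their contents $\gamma,\gamma'$ satisfy
$0<|\gamma-\gamma'|\le p+q-2<n$, so they are distinct in $k$. If $u_T(d)$
vanished for both tableaux, we would have
$$d^2+\gamma d-n=0=d^2+\gamma'd-n.$$
Subtracting gives $d=0$, and then $n=0$ in $k$, which is false. So
$u_T(d)\ne0$ for one of the two tableaux, and Theorem \ref{main} is proved.
\qed

\begin{remark}
The same argument gives Serre's conjecture without the hypothesis $n!\ne0$.
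Applying (\ref{rect}) over $\mathbb Q$ to a single row and to a single
column, we find
$$u_e(t)=\prod_{m=2}^n(t+m)\ \text{ for } e=\sum_\sigma\sigma,\qquad
u_e(t)=\prod_{m=2}^n(t-m)\ \text{ for } e=\sum_\sigma\sgn(\sigma)\sigma.$$
These are identities in $\mathbb Z[t]$, so they hold over every field. The
image of the first element is a quotient of the object of coinvariants
$\Sym^nV$, and we take the image of the second as the definition of
$\wedge^nV$. By Theorem \ref{crit}, the two statements of Serre recalled in
the introduction hold in every symmetric rigid tensor category. The
additional case of interest is $\chr k=n$, since for $0<\chr k<n$ the
excluded values fill the prime field.
\end{remark}

\end{document}
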